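\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathbb{G}}
\allowdisplaybreaks

\title{Yang--Baxter Maps on Grassmannians\\ from the Discrete BKP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From the $N$-reduced discrete BKP equation we obtain subtraction-free birational Yang--Baxter maps, and hence piecewise-linear ones, on $\mathrm{Gr}(k,N)\times\mathrm{Gr}(l,N)$ for all $N$, $k$ and $l$. The case $k=l=1$ is the map of Kakei, Nimmo and Willox. A scaling limit gives Frieden's geometric $R$-matrix for arbitrary rectangular tableaux.
\end{abstract}

\section{Introduction}

Consider varieties $X_1$, $X_2$, $X_3$ and rational maps $R_{ij}$ of $X_i\times X_j$ to itself, each extended to $X_1\times X_2\times X_3$ by the identity on the remaining factor. One speaks of Yang--Baxter maps \cite{Veselov} when
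\begin{equation}\label{YBE}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}

Kakei, Nimmo and Willox \cite{KNW} derived such maps from the $N$-reduction of Miwa's discrete BKP equation \cite{Miwa}. With the lattice parameters and a factor $\sqrt{-1}$ absorbed into the variables, their map $(u,\bar v)\mapsto(\bar u,v)$ reads
\begin{equation}\label{KNWmap}
\bar u_j=u_j\frac{g_j}{g_{j+1}},\qquad v_j=\bar v_j\frac{g_{j+1}}{g_j},\qquad
g_j=\sum_{i=0}^{N-1}\prod_{h=0}^{i-1}\bar v_{j+h}\cdot(1+u_{j+i}\bar v_{j+i})\cdot\prod_{h=i+1}^{N-1}u_{j+h},
\end{equation}
where $j\in\mathbb Z/N\mathbb Z$. The conserved products $a=\prod u_j$ and $b=\prod\bar v_j$ serve as parameters, so each $X_i$ is birational to $\mathbb P^{N-1}$. As \eqref{KNWmap} contains no minus sign, it has an ultra-discrete limit (``ud-limit'') \cite{TTMS}, computed from
\begin{equation}\label{ud}
\lim_{\epsilon\to+0}\epsilon\log\big(e^{X/\epsilon}+e^{Y/\epsilon}\big)=\max(X,Y).
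\end{equation}
The limit is a piecewise-linear Yang--Baxter map which extends the combinatorial $R$-matrix of type $A^{(1)}_{N-1}$ on one-row tableaux \cite{KNW}. A map closely related to \eqref{KNWmap}, the electrical $R$-matrix, was found by Lam and Pylyavskyy \cite{LP1} for resistor networks on a cylinder.

More is known in type $A$. Frieden \cite{F1,F2} lifted the combinatorial $R$-matrix on arbitrary rectangular tableaux to a subtraction-free map on a product of two Grassmannians. For several other affine types the analogue of the one-row case is treated in \cite{KOTY,KNO}, and rational Yang--Baxter maps on Grassmannians also arise from matrix solitons \cite{GV}. To our knowledge, subtraction-free maps of BKP type have so far been available only on projective spaces.

In this paper we construct them on $\mathrm{Gr}(k,N)\times\mathrm{Gr}(l,N)$ for all $1\le k,l\le N-1$. The birational maps (Theorem~\ref{thm:YB}) come from the known Pfaffian transformations of the discrete BKP equation. The main result is that they are subtraction-free in suitable explicit coordinates (Theorem~\ref{thm:pos}). They contain \eqref{KNWmap} as a special case and Frieden's maps as a limit. Their ud-limits contain the combinatorial $R$-matrices of all pairs of Kirillov--Reshetikhin crystals of type $A^{(1)}_{N-1}$ (Theorem~\ref{thm:A}).

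\section{Miwa equation and Moutard transformations}\label{sec:Moutard}

We first recall the discrete Moutard transformation and the Pfaffian formula for its iterates \cite{NS,Doliwa}, in a form adapted to the $N$-reduction. The short proofs are included because a degenerate version of them is needed later.

Let $S_N(\lambda)$ be the $N$-dimensional space of sequences $(\psi_j)_{j\in\mathbb Z}$ with $\psi_{j+N}=\lambda\psi_j$, and put $(\Lambda\psi)_j=\psi_{j+1}$. The multipliers $\lambda$ are taken to be generic; in particular $S_0(\lambda)=0$. For $\phi\in S_N(\lambda)$ and $\psi\in S_N(\mu)$ with $\lambda\mu\ne(-1)^N$, there is a unique $\omega(\phi,\psi)\in S_N(\lambda\mu)$ such that
\begin{equation}\label{omega}
\omega_j(\phi,\psi)+\omega_{j+1}(\phi,\psi)=w_j(\phi,\psi),\qquad w_j(\phi,\psi)=\phi_j\psi_{j+1}-\phi_{j+1}\psi_j .
\end{equation}
We regard $e_j:\psi\mapsto\psi_j$ as a $1$-form, and $\omega_j$ and $w_j=e_j\wedge e_{j+1}$ as $2$-forms.

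If $\theta$ has no zeros, the Moutard transform of $\psi$ is $\psi'=D_\theta\psi=\omega(\theta,\psi)/\theta$. It has the same multiplier as $\psi$ and is determined by
\begin{equation}\label{M}
\theta_{j+1}(\psi'_{j+1}+\psi_j)=\theta_j(\psi_{j+1}-\psi'_j).
\end{equation}
With $u_j=\theta_{j+1}/\theta_j$ this is the linear problem of \cite{KNW}, up to a gauge by powers of $\sqrt{-1}$.

Let $e'_j$, $w'_j$, $\omega'_j$ denote the forms evaluated on the transformed sequences. By \eqref{M} we have $(e'_{j+1}+e_j)\wedge(e_{j+1}-e'_j)=0$, that is,
\begin{equation}\label{wprime}
w_j+w'_j=e_j\wedge e'_j+e_{j+1}\wedge e'_{j+1}.
\end{equation}
Uniqueness in \eqref{omega} then gives
\begin{equation}\label{omegaprime}
\omega'_j=e_j\wedge e'_j-\omega_j .
\end{equation}
Define $\tau_j(\phi^1,\dots,\phi^k)$ as the value on $(\phi^1,\dots,\phi^k)$ of the degree $k$ part of
\[
(-1)^{\lfloor (k-1)^2/4\rfloor}\,(1+e_j)\wedge\exp\omega_j .
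\]
This is a Pfaffian, with $\tau(\varnothing)=1$, $\tau(\phi)=\phi$ and $\tau(\phi,\psi)=\omega(\phi,\psi)$. By \eqref{omegaprime}, the contraction of $(1+e_j)\wedge\exp\omega_j$ with $\theta$ is
\[
\theta_j\,(1+e'_j-e_j\wedge e'_j)\wedge\exp\omega_j=\theta_j\,(1+e'_j)\wedge\exp(-\omega'_j).
\]
Since $\lfloor (k-1)^2/4\rfloor-\lfloor (k-2)^2/4\rfloor=\lfloor (k-1)/2\rfloor$, it follows that
\begin{equation}\label{taurec}
\tau_j(\theta,\phi^2,\dots,\phi^k)=\theta_j\,\tau_j(D_\theta\phi^2,\dots,D_\theta\phi^k).
\end{equation}
For a list $\Phi$ of sequences, \eqref{omega} and \eqref{taurec} give Miwa's equation in the form
\[
\tau_j(\Phi,\theta,\phi)\tau_{j+1}(\Phi)+\tau_{j+1}(\Phi,\theta,\phi)\tau_j(\Phi)
=\tau_j(\Phi,\theta)\tau_{j+1}(\Phi,\phi)-\tau_{j+1}(\Phi,\theta)\tau_j(\Phi,\phi).
\]

The map \eqref{KNWmap} is recovered as follows. Take $\theta\in S_N(a)$ and $\phi\in S_N(b)$. Let $u_j$, $v_j$, $\bar u_j$, $\bar v_j$ be the ratios of the $(j+1)$-th to the $j$-th term of $\theta$, $\phi$, $D_\phi\theta$, $\phi'=D_\theta\phi$, respectively. Equation \eqref{M} says $\phi_{j+1}=u_j\phi_j+(1+u_j\bar v_j)\phi'_j$, and $N$ iterations give
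\begin{equation}\label{gj}
(b-a)\phi_j=g_j\phi'_j .
\end{equation}
This is the formula for $v_j$. The one for $\bar u_j$ follows because $u_j\bar v_j$ and $\bar u_jv_j$ both equal $\omega_{j+1}(\theta,\phi)/\omega_j(\theta,\phi)$.

\section{From Pfaffians to Yang--Baxter maps on Grassmannians}

For $0\le k\le N$ let
\[
\G_{N,k}(a)=\big\{U\subset S_N\big((-1)^{k-1}a\big):\ \dim U=k\big\}\cong\mathrm{Gr}(k,N).
\]
To a subspace $U$ with basis $\phi^1,\dots,\phi^k$ we attach the operator
\begin{equation}\label{DU}
(D_U\psi)_j=\frac{\tau_j(\phi^1,\dots,\phi^k,\psi)}{\tau_j(\phi^1,\dots,\phi^k)},
\end{equation}
which does not depend on the basis. Its action on $S_N(\lambda)$ is an $N\times N$ Lax matrix with spectral parameter $\lambda$. We write $\tau_j(U)$ for the denominator, a basis being understood.

For geometric sequences $\phi^p_j=z_p^j$, formula \eqref{taurec} gives
\begin{equation}\label{exp}
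\tau_j(\phi^1,\dots,\phi^k)=(z_1\cdots z_k)^j\prod_{p<q}\frac{z_q-z_p}{1+z_pz_q}.
\end{equation}
Hence the Pfaffians of generic subspaces do not vanish, and $D_U$ is invertible for generic $U$ and $\lambda$. For $U=0$ it is the identity. For $U=S_N(t)$ it is the scalar $(\lambda-t)/(1-(-1)^Nt\lambda)$, again by \eqref{exp}.

By \eqref{taurec}, $D_U$ is generically a product of $k$ Moutard transformations, and
\[
\tau(U,\psi^1,\dots,\psi^n)=\tau(U)\,\tau(D_U\psi^1,\dots,D_U\psi^n).
\]
For $U\in\G_{N,k}(a)$ and $V\in\G_{N,l}(b)$ we therefore have the discrete Lax equation
\begin{equation}\label{Lax}
D_{\bar V}D_U=D_{\bar U}D_V,\qquad \bar V=D_UV,\quad \bar U=D_VU,
\end{equation}
since both sides send $\psi$ to $\tau(U,V,\psi)/\tau(U,V)$. We define
\begin{equation}\label{R}
R^N_{k,l}(a,b):\ (U,\bar V)\mapsto(\bar U,V)\qquad\text{on}\quad \G_{N,k}(a)\times\G_{N,l}(b).
\end{equation}

\begin{theorem}\label{thm:YB}
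The maps \eqref{R} are birational, and $R_{ij}=R^N_{k_i,k_j}(a_i,a_j)$ satisfy \eqref{YBE} for all $k_1$, $k_2$, $k_3$. For $k=l=1$ one obtains \eqref{KNWmap}.
\end{theorem}

\begin{proof}
Both $(U,V)\mapsto(U,\bar V)$ and $(U,V)\mapsto(\bar U,V)$ are birational, so \eqref{R} is birational. For three subspaces $V_i$ put $D_i=D_{V_i}$, and let $D_{ij}=D_{ji}$ be the operator \eqref{Lax} of the pair $V_i$, $V_j$. A generic triple has the form $(V_1,D_1V_2,D_{12}V_3)$. Applying $R_{12}$, $R_{13}$, $R_{23}$ in turn gives
\[
(D_2V_1,V_2,D_{12}V_3),\qquad (D_{23}V_1,V_2,D_2V_3),\qquad (D_{23}V_1,D_3V_2,V_3).
\]
Applying $R_{23}$, $R_{13}$, $R_{12}$ in turn gives
\[
(V_1,D_{13}V_2,D_1V_3),\qquad (D_3V_1,D_{13}V_2,V_3),\qquad (D_{23}V_1,D_3V_2,V_3).
\]
This proves \eqref{YBE}. The last assertion was shown in Section~\ref{sec:Moutard}.
\end{proof}

We now turn to the ud-limit. A rational function of some coordinates and of the parameters $a$, $b$ will be called \emph{positive} if it is a ratio of nonzero polynomials with nonnegative coefficients. A birational map is \emph{bipositive} if its components and those of its inverse are positive.

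For $k\ge2$, positivity cannot be read off from \eqref{KNWmap}. Two consecutive Moutard factors of $D_U$ have the same multiplier, so by \eqref{gj} their variables satisfy $g_j=0$. This equation has no solution in positive numbers.

We use different coordinates. For $N\ge2$ define an operator $E_j(s)$ on each $S_N(\lambda)$ by
\begin{equation}\label{E}
(E_j(s)\psi)_i=\begin{cases}\psi_i+s(\psi_{i-1}+\psi_{i+1}), & i\equiv j \pmod N,\\ \psi_i, &\text{otherwise.}\end{cases}
\end{equation}
Then $E_j(s)E_j(r)=E_j(s+r)$, and $E_i$, $E_j$ commute unless $i\equiv j\pm1$. These operators are a periodic version of the generators of the electrical Lie group of \cite{LP2}. Put $m=N-k$ and
\begin{equation}\label{base}
U^\circ_{N,k}=\big\{\xi\in S_N\big((-1)^{k-1}a\big):\ \xi_{m+i}=(-1)^i\xi_{m-i},\ \ i=1,\dots,m\big\}.
\end{equation}
If $\xi_j$ and $a$ are replaced by $c^j\xi_j$ and $c^Na$, the conditions tend to $\xi_{m+i}=0$ as $c\to\infty$. They are thus independent for generic $a$, and $U^\circ_{N,k}\in\G_{N,k}(a)$. For a $k\times m$ array $x=(x_{pq})$ set
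\begin{equation}\label{chart}
\rho_{N,k}(x)=\prod_{p=1}^{k}\Big(E_{1-p}(x_{p1})E_{2-p}(x_{p2})\cdots E_{m-p}(x_{pm})\Big)\,U^\circ_{N,k},
\end{equation}
where the factor with $p=1$ stands on the left.

\begin{theorem}\label{thm:pos}
The map $\rho_{N,k}:\mathbb C^{k(N-k)}\to\G_{N,k}(a)$ is birational. In the coordinates given by $\rho_{N,k}\times\rho_{N,l}$, the map $R^N_{k,l}(a,b)$ is bipositive for all $N$, $k$ and $l$.
\end{theorem}

The proof is given in Appendix~\ref{app}. It is constructive, and expresses $R^N_{k,l}$ through $R^{N-2}_{k-1,l-1}$ by substitutions that involve no subtraction.

\medskip
\noindent\textbf{Example.} The cancellations behind Theorem~\ref{thm:pos} are already visible for $(k,l)=(2,1)$. Let $\Phi_j=(\phi^1_j,\phi^2_j)$, $\Delta_{ij}=\det(\Phi_i,\Phi_j)$ and $\sigma_j=\omega_j(\phi^1,\phi^2)$, so that $\Delta_{j,j+1}=\sigma_j+\sigma_{j+1}$. Let $\psi$ span $V$, and put $\eta=D_U\psi$ and $Y_j=\omega_j(\Phi,\psi)/\sigma_j\in\mathbb C^2$. Then \eqref{DU} reads $\psi_j=\det(Y_j,\Phi_j)-\eta_j$. Inserting this in \eqref{omega} for $\omega(\Phi,\psi)$, and taking determinants with $\Phi_j$ and $\Phi_{j+1}$, we find
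\[
Y_{j+1}-Y_j=\frac{\eta_{j+1}}{\sigma_j}\Phi_j+\frac{\eta_j}{\sigma_{j+1}}\Phi_{j+1}.
\]
Now sum over a period, using $Y_{i-N}=-(a/b)Y_i$. The negative terms $-\eta_i-a\eta_{i-N}$ cancel, and
\[
\Big(1+\frac ab\Big)\psi_i=\frac{\sigma_i}{\sigma_{i-1}}\eta_i+\sum_{j=i-N+1}^{i-1}\Big(\frac{\Delta_{j-1,i}}{\sigma_{j-1}}+\frac{\Delta_{j+1,i}}{\sigma_{j+1}}\Big)\eta_j+a\frac{\sigma_i}{\sigma_{i+1}}\eta_{i-N}.
\]
\medskip

Write $(x,\bar y)$ for the coordinates of $(U,\bar V)$, and substitute
\[
x_{pq}=e^{X_{pq}/\epsilon},\qquad \bar y_{pq}=e^{\bar Y_{pq}/\epsilon},\qquad a=e^{L/\epsilon},\qquad b=e^{M/\epsilon}.
\]
By \eqref{ud}, the ud-limit of a positive map exists and respects composition. Theorems~\ref{thm:YB} and~\ref{thm:pos} therefore give the following.

\begin{corollary}
For all real $L$, $M$, the ud-limit $R^{\rm(ud)}_{k,l}(L,M)$ of \eqref{R} is a piecewise-linear bijection of $\mathbb R^{k(N-k)}\times\mathbb R^{l(N-l)}$. These maps satisfy the Yang--Baxter equation \eqref{YBE}. For integers $L$, $M$ they restrict to bijections of the integer points.
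\end{corollary}

To compare these maps with crystals, we recall Frieden's results in our notation. For $U\in\G_{N,k}(a)$, let $D^A_U$ be the Casorati operator
\[
(D^A_U\psi)_j=\frac{\det(\phi^1_i,\dots,\phi^k_i,\psi_i)_{j-k\le i\le j}}{\det(\phi^1_i,\dots,\phi^k_i)_{j-k<i\le j}} .
\]
It is a scalar multiple of the inverse of the matrix $g(U|a^{-1})$ of \cite{F1,F2}, whose spectral parameter is our $\lambda^{-1}$. Up to the order of the two outputs, the geometric $R$-matrix of \cite{F2} is thus
\[
R^A_{k,l}(a,b):\ (U,D^A_UV)\mapsto(D^A_VU,V).
\]
Frieden uses Gelfand--Tsetlin coordinates. These are positive functions of $a$ and the ratios of Pl\"ucker coordinates, and conversely \cite{F1}. In these coordinates $R^A_{k,l}$ is positive, and its ud-limit restricts to the combinatorial $R$-matrix on $B^{N-k,L}\otimes B^{N-l,M}$ \cite[Theorem~5.12]{F2}. Here $B^{n,L}$ is the $A^{(1)}_{N-1}$ crystal of tableaux of rectangular shape $n\times L$.

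\begin{theorem}\label{thm:A}
The limit
\begin{equation}\label{limit}
\lim_{c\to\infty}\ c\,R^N_{k,l}\big(c^Na,c^Nb\big)(x/c,\ \bar y/c)
\end{equation}
exists and equals $R^A_{k,l}(a,b)$, written in coordinates that are bipositively related to the Gelfand--Tsetlin coordinates on each factor. Consequently there are injections $\iota:B^{N-k,L}\to\mathbb Z^{k(N-k)}$ with the following property. If the combinatorial $R$-matrix sends $T_1\otimes T_2\in B^{N-k,L}\otimes B^{N-l,M}$ to $T_2'\otimes T_1'$, then for all sufficiently large $K$
\[
R^{\rm(ud)}_{k,l}(L+NK,M+NK):\ \big(\iota T_1-K,\ \iota T_2-K\big)\mapsto\big(\iota T'_1-K,\ \iota T'_2-K\big),
\]
where $K$ is subtracted from every component.
\end{theorem}

\begin{proof}
Let $(\Xi\psi)_j=c^j\psi_j$. Then $\omega_j(\Xi\phi,\Xi\psi)=c^{2j-1}\hat\omega_j$, where $c^{-2}\hat\omega_j+\hat\omega_{j+1}=w_j(\phi,\psi)$. Thus $\hat\omega_j\to w_{j-1}(\phi,\psi)$, and $c\,\Xi^{-1}D_{\Xi\theta}\Xi\to D^A_\theta$. Composing $k$ such factors, we see that $c^k\Xi^{-1}D_{\Xi U}\Xi$ tends to a difference operator in $\psi_{j-k},\dots,\psi_j$. This operator annihilates $U$ and has coefficient $(-1)^k$ at $\psi_{j-k}$, so it is $D^A_U$.

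Next, $\Xi^{-1}E_j(s/c)\Xi$ tends to the elementary matrix $\psi_j\mapsto\psi_j+s\psi_{j+1}$. With the parameter $c^Na$, the subspace $\Xi^{-1}U^\circ_{N,k}$ tends to the coordinate subspace on the sites $m-k+1,\dots,m$. Hence $\Xi^{-1}\rho_{N,k}(x/c)$ tends to the standard network chart $\rho^A$ of the Grassmannian on the sites $1-k,\dots,m$ (see, e.g., \cite{TW}).

By the Lindstr\"om lemma, the Pl\"ucker coordinates of $\rho^A(x)$ are positive polynomials. The one on the sites $\{1-k,\dots,-p\}\cup\{q-p+1,\dots,q\}$ is the product of all $x_{p'q'}$ with $p'>p$ or $q'>q$. Each $x_{pq}$ is therefore a Laurent monomial in Pl\"ucker coordinates. Because of the sign $(-1)^{k-1}$, passing to another set of $N$ consecutive sites changes these only by powers of $a$. So $\rho^A$ is birational, and bipositively related to the Gelfand--Tsetlin chart.

The rescaled operators and charts are regular at $c=\infty$. By the inverse function theorem, the inverse charts are also regular there at generic points. This proves the assertion about \eqref{limit}.

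Let $\iota$ be the ud-limit of the change from Gelfand--Tsetlin coordinates to those of $\rho^A$. By Theorem~\ref{thm:pos}, each component in \eqref{limit} is, before the limit is taken, a ratio of polynomials in $c,a,b,x,\bar y$ with nonnegative coefficients. The two polynomials have the same degree in $c$, and the limit is the ratio of their leading coefficients. Put $c=e^{K/\epsilon}$. On a finite set of arguments and for large $K$, only the leading coefficients contribute to the maxima in \eqref{ud}. The last assertion now follows from Frieden's theorem.
\end{proof}

\section{Concluding remarks}

We have extended the rational and piecewise-linear Yang--Baxter maps of \cite{KNW} from projective spaces to all pairs of Grassmannians. The proof of Theorem~\ref{thm:pos} uses nothing from type $A$, so the limit \eqref{limit} also gives another proof that Frieden's map is subtraction-free.

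Two questions are left open. For $k=l=1$ and in the variables of \eqref{KNWmap}, no shift by $K$ is needed in Theorem~\ref{thm:A} \cite{KNW}. We have not determined the smallest admissible $K$ in general. Secondly, the crystals that occur here are of untwisted type. The relation to crystals of types $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, which is asked for in \cite{KNW}, is not settled by our results.

\appendix

\section{Derivation of the subtraction-free form of the Yang--Baxter map}\label{app}

This appendix contains the proof of Theorem~\ref{thm:pos}. We put $t=(-1)^{k-1}a$. Two parametrizations of subspaces are called \emph{equivalent}, written $\sim$, if they differ by a bipositive change of parameters. The main step is the following.

\begin{theorem}\label{thm:chart}
Let $0\le k\le N$ and $\rho=\rho_{N,k}$.
\begin{enumerate}
\item[\rm(i)] $\Lambda\rho\sim\rho$.
\item[\rm(ii)] No $\tau_j(\rho(x))$ vanishes identically, and all ratios $\tau_{j+1}(\rho(x))/\tau_j(\rho(x))$ are positive.
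\item[\rm(iii)] $\rho$ is birational.
\end{enumerate}
\end{theorem}

Its proof rests on two lemmas. The first is a BKP analogue of the intertwining relation of a unipotent crystal \cite{BK}.

\begin{lemma}\label{lem:E}
When $E_j(s)$ is applied to all arguments, $\omega_i$ and $\tau_i$ are unchanged for $i\not\equiv j$, and $\tau_j$ becomes a polynomial $\tilde\tau_j$ of degree at most one in $s$. Moreover,
\begin{equation}\label{slide}
D_{E_j(s)U}\,E_j(s)=E_j(r)\,D_U,\qquad r=s\,\frac{\tau_{j-1}(U)\,\tau_{j+1}(U)}{\tau_j(U)\,\tilde\tau_j(U)} .
\end{equation}
\end{lemma}

\begin{proof}
The forms $w_{j-1}$ and $w_j$ both increase by $s\,e_{j-1}\wedge e_{j+1}$, and the other $w_i$ in a period are unchanged. By \eqref{omega}, $\omega_j$ increases by the same form and the other $\omega_i$ in a period are unchanged. There is no $s^2$ term in $\tilde\tau_j$, because $(e_{j-1}+e_{j+1})\wedge e_{j-1}\wedge e_{j+1}=0$.

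Let $U=\mathbb C\theta$ and $\tilde\theta=E_j(s)\theta$, and evaluate all $2$-forms on $(\theta,\psi)$. We have
\[
\theta_j(\theta_{j-1}\psi_{j+1}-\theta_{j+1}\psi_{j-1})=\theta_{j-1}w_j+\theta_{j+1}w_{j-1}.
\]
Hence $\psi'_j=\omega_j/\theta_j$ increases by
\[
s\,\frac{\theta_{j-1}(w_j-\omega_j)+\theta_{j+1}(w_{j-1}-\omega_j)}{\theta_j\tilde\theta_j}
=s\,\frac{\theta_{j-1}\theta_{j+1}}{\theta_j\tilde\theta_j}\,(\psi'_{j-1}+\psi'_{j+1}).
\]
This is \eqref{slide} for $k=1$. In general we apply it to the $k$ Moutard factors of $D_U$ in turn and collect the coefficients with \eqref{taurec}.
\end{proof}

The second lemma concerns a Moutard transformation in which $\theta$ has a zero. It lowers the period by two. Let $N\ge2$, let $\theta_1,\dots,\theta_{N-1}$ be nonzero, and let $\theta_0=\theta_N=0$. These values extend to an element of every $S_N(\lambda)$, which we also call $\theta$.

We say that $\psi\in S_N(\lambda)$ is \emph{admissible} if the equations \eqref{M} with $0\le j<N$ have a solution $\psi'_1,\dots,\psi'_{N-1}$. The unknowns $\psi'_0$ and $\psi'_N$ do not occur, and the solution is unique. The first and last equations are
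\begin{equation}\label{ends}
\psi'_1=-\psi_0,\qquad \psi'_{N-1}=\psi_N ,
\end{equation}
so $\psi'$ extends to a sequence $P_\theta\psi\in S_{N-2}(-\lambda)$. For a subspace $Z\subset S_{N-2}(-\lambda)$ put
\begin{gather*}
Q(s,\theta)Z=E_0(s)P_\theta^{-1}(Z),\\
C_m(Z)=\{\xi\in S_N(\lambda):\ \text{there is }\chi\in Z\text{ with }\xi_j=\chi_j\text{ for }m-N<j<m\}.
\end{gather*}
The term $\xi_m$ is free, so $\dim C_m(Z)=\dim Z+1$. The parameters of $Q$ are $s$ and the ratios of $\theta_1,\dots,\theta_{N-1}$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[\rm(a)] $\psi$ is admissible if and only if $\sum_{j=0}^{N-1}(-1)^jw_j(\theta,\psi)=0$, or equivalently $\omega_0(\theta,\psi)=0$. In that case $\omega_j(\theta,\psi)=\theta_j\psi'_j$ for $0<j<N$.
\item[\rm(b)] For $0<m<N$,
\[
P_\theta^{-1}(\Lambda^{-1}Z)=E_1\Big(\frac{\theta_1}{\theta_2}\Big)\cdots E_{m-1}\Big(\frac{\theta_{m-1}}{\theta_m}\Big)\,
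E_{N-1}\Big(\frac{\theta_{N-1}}{\theta_{N-2}}\Big)\cdots E_{m+1}\Big(\frac{\theta_{m+1}}{\theta_m}\Big)\,C_m(Z).
\]
\item[\rm(c)] For admissible arguments and $0<j<N$, the identities \eqref{omegaprime} and \eqref{taurec} hold with $P_\theta$ in place of $D_\theta$. Moreover $\tau_0(\theta,\phi^2,\dots,\phi^k)=0$.
\item[\rm(d)] Let $U=Q(s,\theta)U'$ and $V=Q(s,\theta)V'$. If $D_U$ and $D_{U'}$ are defined, and are injective on $V$ and $V'$, then $D_UV=C_N(D_{U'}V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equation \eqref{M} says $\theta_j\psi'_j+\theta_{j+1}\psi'_{j+1}=w_j(\theta,\psi)$. Admissibility thus means that the recurrence in \eqref{omega} has a solution on $0\le j\le N$ vanishing at both ends. This is the case exactly when the alternating sum vanishes. Such a solution extends quasi-periodically with any multiplier, so it is $\omega(\theta,\psi)$. Conversely, $\omega_0=0$ implies $\omega_N=0$.

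(b) Given $\psi'\in\Lambda^{-1}Z$ and a value $\psi_m$, define $\xi\in C_m(Z)$ by $\xi_j=-\psi'_{j+1}$ for $m-N<j<m$ and $\xi_m=\psi_m$. Then $\xi_j=\psi'_{j-1}$ for $m<j\le N$. The equations \eqref{ends} become $\psi_0=\xi_0$, and the remaining equations \eqref{M} become
\begin{align*}
\psi_j&=\xi_j+\frac{\theta_j}{\theta_{j+1}}(\xi_{j-1}+\psi_{j+1}),& 0&<j<m,\\
\psi_j&=\xi_j+\frac{\theta_j}{\theta_{j-1}}(\psi_{j-1}+\xi_{j+1}),& m&<j<N.
\end{align*}
Solving them outwards from the site $m$ gives the stated product.

(c) Equation \eqref{wprime} holds for $0<j<N-1$. By \eqref{ends}, the form $e_j\wedge e'_j-\omega_j$ equals $w_0-\omega_1=\omega_0$ at $j=1$, and $w_{N-1}-\omega_{N-1}=\omega_N$ at $j=N-1$. It therefore has the quasi-periodicity required of $\omega'$ for the period $N-2$. This proves \eqref{omegaprime}, and \eqref{taurec} follows from (a) by contraction as before. At $j=0$ the contraction vanishes, since $\theta_0=0$ and $\omega_0(\theta,\cdot)=0$.

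(d) By Lemma~\ref{lem:E} and (c), $(D_UE_0(s)\psi)_j=(D_{U'}P_\theta\psi)_j$ for admissible $\psi$ and $0<j<N$. Thus $D_UV\subset C_N(D_{U'}V')$. Both spaces have dimension $\dim V'+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
We use induction on $N$. For $k=0$ or $k=N$ the Grassmannian is a point, and \eqref{exp} gives $\tau_j\ne0$ with $\tau_{j+1}/\tau_j$ equal to $1$ or $a$. Assume $0<k<N$, and write $m=N-k$ and $\rho'=\rho_{N-2,k-1}$.

The condition $i=1$ in \eqref{base} says that $\xi$ agrees on $m-N<j<m$ with some $\chi\in S_{N-2}(-t)$. Then $\xi_{m+i}=-\chi_{m+i-2}$ for $0<i<N$, and the other conditions say that $\chi\in U^\circ_{N-2,k-1}$. Hence $U^\circ_{N,k}=C_m(U^\circ_{N-2,k-1})$.

In \eqref{chart}, move the factors containing $x_{21},\dots,x_{k1}$ to the left until they directly follow the first row. The remaining factors are operators $E_j$ with $m-N+1<j<m-1$. For these, $E_j(s)C_m(Z)=C_m(E_j(s)Z)$. Lemma~\ref{lem:P}(b) now gives
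\[
\rho(x)=Q(x_{11},\theta)\,\Lambda^{-1}\rho'\big((x_{pq})_{p,q\ge2}\big),
\]
where the successive ratios $\theta_j/\theta_{j+1}$ are $x_{12},\dots,x_{1m},x_{k1}^{-1},\dots,x_{21}^{-1}$. By (i) for $N-2$,
\begin{equation}\label{rec}
\rho\sim Q(s,\theta)\,\rho' .
\end{equation}
We prove (i) in four cases.

\medskip
\emph{Case $k=1$.} The right side of \eqref{rec} is spanned by $\phi=E_0(s)\theta$. Here $\phi_0=s(\theta_1+\theta_{N-1}/a)$ and $\phi_j=\theta_j$ for $0<j<N$. So $\rho$ is equivalent to the parametrization by $[\phi_0:\dots:\phi_{N-1}]$, on which $\Lambda$ acts by monomials.

\medskip
\emph{Case $k=N-1$.} For $\phi\in S_N(1/a)$ and $\psi\in S_N(t)$, the sequence $(-1)^jw_j(\phi,\psi)$ is periodic. Let $\langle\phi,\psi\rangle$ be its sum over a period. This pairing is invariant under $E_0(s)$ and changes sign under $\Lambda$. By Lemma~\ref{lem:P}(a), the right side of \eqref{rec} is the annihilator of $E_0(s)\theta\in S_N(1/a)$. The claim follows from the case $k=1$.

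\medskip
\emph{Case $(N,k)=(4,2)$.} Let $\chi\in S_2(a)$ span the inner line in \eqref{rec}, with parameters $[\chi_1:\chi_2]$, and let $P_\theta\phi=\chi$. Let $\sigma_j$ and $\Delta_{ij}$ be the values of $\omega_j$ and $e_i\wedge e_j$ on $(E_0(s)\theta,E_0(s)\phi)$. Then
\[
\sigma_j=\theta_j\chi_j\quad(j=1,2,3),\qquad \theta_2\Delta_{13}=\theta_3(\sigma_1+\sigma_2)+\theta_1(\sigma_2+\sigma_3),\qquad a\sigma_0=s\Delta_{13}.
\]
Since $\theta_3/\theta_1=\sigma_3/(a\sigma_1)$, these relations can be solved in both directions without subtraction. So $\rho$ is equivalent to the parametrization by $[\sigma_0:\sigma_1:\sigma_2:\sigma_3:\Delta_{13}]$. These five quantities determine the subspace, through $\sigma_4=a^2\sigma_0$ and
\[
\Delta_{j,j+1}=\sigma_j+\sigma_{j+1},\qquad \Delta_{14}=a\Delta_{01},\qquad \Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.
\]
The shift replaces them by $[\sigma_1:\sigma_2:\sigma_3:\sigma_4:\Delta_{24}]$, which is a bipositive change.

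\medskip
\emph{Case $2\le k\le N-2$, $N\ge5$.} We show that $\Lambda^{-d}\rho\sim\rho$ for $2\le d\le N-2$. The values $d=2,3$ then give (i). For a sequence $\phi$ whose zero is at $d$ rather than $0$, we put $P_\phi=\Lambda^{-d}P_{\Lambda^d\phi}\Lambda^d$.

Apply \eqref{rec} twice, and use (i) for the smaller periods to place the second zero at $d$. We obtain
\[
\rho\sim E_0(s)P_{\tilde\theta}^{-1}E_d(r)P_{\phi'}^{-1}(Z).
\]
Here $Z$ is parametrized by $\rho_{N-4,k-2}$. The sequence $\phi'\in S_{N-2}(-t)$ has $\phi'_d=0$, and its parameters are the ratios of the $\phi'_j$ with $d<j<d+N-2$.

The computation for $k=1$ in Lemma~\ref{lem:E}, with $j=d$, involves only the sites $d$ and $d\pm1$. These lie strictly between $0$ and $N$, and $E_d$ does not change $\omega_0$. By Lemma~\ref{lem:P}(a) we therefore have $P_{\tilde\theta}^{-1}E_d(r)=E_d(s_1)P_\theta^{-1}$, where
\[
\tilde\theta=E_d(s_1)\theta,\qquad r=s_1\frac{\theta_{d-1}\theta_{d+1}}{\theta_d\tilde\theta_d},\qquad
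\frac1{\theta_d}=\frac1{\tilde\theta_d}+r\Big(\frac1{\theta_{d-1}}+\frac1{\theta_{d+1}}\Big).
\]
These formulas show that $(\theta,s_1)\mapsto(\tilde\theta,r)$ is bipositive. Thus
\begin{equation}\label{form1}
\rho\sim E_0(s)E_d(s_1)\,(P_{\phi'}P_\theta)^{-1}(Z).
\end{equation}
Replacing $d$ by $N-d$ and shifting by $d$ gives likewise
\begin{equation}\label{form2}
\Lambda^{-d}\rho\sim E_d(s_1)E_0(s)\,(P_{\theta'}P_\phi)^{-1}(Z).
\end{equation}
Now $\phi\in S_N(t)$ has its zero at $d$, and its parameters are the ratios of the $\phi_j$ with $d<j<d+N$. Similarly $\theta'\in S_{N-2}(-t)$ has its zero at $N$, and its parameters are the ratios of the $\theta'_j$ with $N<j<2N-2$. Since $E_0$ and $E_d$ commute, it remains to compare the two products of operators $P$.

Both $(\theta,\phi')$ and $(\phi,\theta')$ describe pairs $\theta,\phi\in S_N(t)$ such that
\[
\theta_0=\phi_d=0,\qquad \sigma_0=\sigma_d=0,\qquad\text{where }\sigma=\omega(\theta,\phi),
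\]
through $\phi'=P_\theta\phi$ and $\theta'=P_\phi\theta$. Indeed, $\phi$ is the unique preimage of $\phi'$ with $\phi_d=0$, and similarly for $\theta$. In terms of $(\theta,\phi')$ the following quantities are positive:
\[
\sigma_j=\theta_j\phi'_j\quad(d<j<N),\qquad -t\sigma_j=\theta_j\phi'_{j+N-2}\quad(0<j<d).
\]
Equation \eqref{omega} gives $\phi_N=\sigma_{N-1}/\theta_{N-1}$. Together with $\theta'_j=-\sigma_j/\phi_j$ for $d<j<d+N$, it also gives
\begin{align*}
\phi_j&=\theta_j\sum_{i=d}^{j-1}\frac{\sigma_i+\sigma_{i+1}}{\theta_i\theta_{i+1}},& \frac{\theta'_{j+N-2}}t&=\frac{\sigma_j}{\phi_j}& &(d<j<N),\\
\phi_{N+j}&=\theta_j\sum_{i=j}^{d-1}\frac{-t(\sigma_i+\sigma_{i+1})}{\theta_i\theta_{i+1}},& \frac{\theta'_{N+j}}t&=\frac{-t\sigma_j}{\phi_{N+j}}& &(0<j<d).
\end{align*}
So the parameters of $(\phi,\theta')$ are positive in those of $(\theta,\phi')$. The inverse is the same construction with $N-d$ in place of $d$, so the change is bipositive.

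By Lemma~\ref{lem:P}(c), $\omega_d(\phi',P_\theta\psi)=-\omega_d(\phi,\psi)$. The domain of $P_{\phi'}P_\theta$ in $S_N(t)$ is therefore given by $\omega_0(\theta,\psi)=\omega_d(\phi,\psi)=0$. By symmetry, $P_{\theta'}P_\phi$ has the same domain. For $\psi$ in this domain and $j\not\equiv0,d$, put
\[
f_j=\tau_j(\theta,\phi,\psi)/\tau_j(\theta,\phi).
\]
This is symmetric in $\theta$ and $\phi$, and $f_{j+N}=tf_j$. For $0<j<N$ with $j\ne d$ it equals $\omega_j(\phi',P_\theta\psi)/\phi'_j$, and the latter expression is multiplied by $-t$ when $j$ increases by $N-2$. The same argument applies in the other order, so
\begin{align*}
(P_{\phi'}P_\theta\psi)_j&=\begin{cases}f_j,& d<j<N,\\ -f_{j+2},& N-1\le j\le N+d-3,\end{cases}\\
(P_{\theta'}P_\phi\psi)_j&=\begin{cases}f_j,& N<j<N+d,\\ -f_{j+2},& N+d-1\le j\le 2N-3.\end{cases}
\end{align*}
Both sequences lie in $S_{N-4}(t)$. In particular the first equals $f_{j+4}$ for $N+d-3\le j\le 2N-5$. Comparison gives
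\[
P_{\theta'}P_\phi=-\Lambda^{-2}P_{\phi'}P_\theta .
\]
By induction, $\Lambda^{-2}$ acts bipositively on the parameters of $Z$. Hence \eqref{form1} and \eqref{form2} are equivalent, and (i) is proved.

\medskip
For (ii), let $U=Q(s,\theta)U'$. Lemmas~\ref{lem:E} and~\ref{lem:P}(c) give $\tau_j(U)=\theta_j\tau_j(U')$ for $0<j<N$. If $N\ge3$, then by induction $\tau_1\ne0$ and $\tau_2/\tau_1$ is positive, and (i) transfers this to every $j$. For $N=2$ the claim is clear from the case $k=1$ above.

For (iii), the source and target have the same dimension. It suffices to show that $U$ determines $s$, the line $\mathbb C\theta$ and $U'$ whenever $\tau_0(U)\tau_1(U)\ne0$. The function $r\mapsto\tau_0(E_0(-r)U)$ has degree at most one, is nonzero at $r=0$ and vanishes at $r=s$. This determines $s$ and $U_0=P_\theta^{-1}(U')$. The sequence $\theta$ lies in
\[
\mathcal K=\{\phi\in U_0:\ \phi_0=0,\ \omega_0(\phi,U_0)=0\}.
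\]
If $\dim\mathcal K\ge2$, some nonzero $\phi\in\mathcal K$ has $\phi_1=0$. Then $\omega_1(\phi,U_0)=0$ by \eqref{omega}, so $\tau_1(U)=\tau_1(U_0)=0$, a contradiction. Hence $\mathcal K=\mathbb C\theta$, and finally $U'=P_\theta U_0$.
\end{proof}

From now on, positivity on a Grassmannian refers to the coordinates $\rho_{N,k}$.

\begin{lemma}\label{lem:slide}
For $0<k<N$ and every $j$, the map $(U,s)\mapsto(E_j(s)U,r)$ defined by \eqref{slide} is bipositive.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:chart}(i) we may take $j=0$. Then $E_0(s)$ replaces $x_{11}$ by $\tilde x_{11}=x_{11}+s$ and fixes the other coordinates. By Lemmas~\ref{lem:E} and~\ref{lem:P}(c), $\tau_0$ is proportional to $x_{11}$, while $\tau_{\pm1}$ do not depend on it. Thus
\[
\Gamma=x_{11}^2\,\tau_{-1}\tau_1/\tau_0^2
\]
is independent of $x_{11}$. Setting $x_{11}=1$ and using Theorem~\ref{thm:chart}(ii), we see that it is a positive function of the other coordinates. We have $r=\Gamma s/(x_{11}\tilde x_{11})$, and the inverse map is
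\[
\frac1{x_{11}}=\frac1{\tilde x_{11}}+\frac r\Gamma,\qquad s=\frac{r\,x_{11}\tilde x_{11}}\Gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The first assertion is Theorem~\ref{thm:chart}(iii). For the second we use induction on $N$. If $k$ or $l$ is $0$ or $N$, the corresponding Lax matrix is scalar and $R^N_{k,l}$ is the identity. Otherwise we subject $(U,\bar V)$ to three bipositive changes of variables.

First, Lemma~\ref{lem:P}(b) with $m=N-1$, together with \eqref{rec} and Theorem~\ref{thm:chart}(i), lets us write
\[
\bar V=E_1(r_1)\cdots E_{N-1}(r_{N-1})\,C_N(\bar V'),\qquad \bar V'\in\G_{N-2,l-1}(b).
\]
The change from $\bar V$ to $(r_1,\dots,r_{N-1},\bar V')$ is bipositive.

Secondly, put $U^{(0)}=U$. For $j=1,\dots,N-1$ in turn, apply the inverse of the map in Lemma~\ref{lem:slide} to $(U^{(j-1)},r_j)$. This produces $(U^{(j)},s_j)$ with
\[
U^{(j-1)}=E_j(s_j)U^{(j)},\qquad D_{U^{(j-1)}}^{-1}E_j(r_j)=E_j(s_j)D_{U^{(j)}}^{-1}.
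\]
It follows that
\[
V=D_U^{-1}\bar V=E_1(s_1)\cdots E_{N-1}(s_{N-1})\,D_{U^{(N-1)}}^{-1}C_N(\bar V').
\]

Thirdly, use \eqref{rec} to write $U^{(N-1)}=Q(s,\theta)U'$ with $U'\in\G_{N-2,k-1}(a)$. All the changes are birational, so the subspaces are generic and the operators $D$ are invertible. Put $V'=D_{U'}^{-1}\bar V'$. By Lemma~\ref{lem:P}(d), $D_{U^{(N-1)}}^{-1}C_N(\bar V')=Q(s,\theta)V'$. We arrive at
\begin{equation}\label{sym}
U=HU',\qquad V=HV',\qquad H=E_1(s_1)\cdots E_{N-1}(s_{N-1})\,Q(s,\theta).
\end{equation}

Let $h$ denote the $2N-2$ parameters of $H$. We have shown that the map
\[
\Psi_1:\ (h;\,U',D_{U'}V')\mapsto(U,D_UV)
\]
defined by \eqref{sym} is bipositive. The operator $H$ is the same for $U$ and $V$, and its form does not depend on $k$ or $l$. Interchanging the roles of the two subspaces, we conclude that
\[
\Psi_2:\ (h;\,D_{V'}U',V')\mapsto(D_VU,V)
\]
is bipositive as well. Therefore
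\[
R^N_{k,l}(a,b)=\Psi_2\circ\big(\mathrm{id}\times R^{N-2}_{k-1,l-1}(a,b)\big)\circ\Psi_1^{-1}
\]
is bipositive by the induction hypothesis.
\end{proof}

\end{document}
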